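\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\AM}{\mathrm{AM}}
\newcommand{\coAM}{\mathrm{coAM}}

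\title{Antithetic multilevel simulation of interactive proofs\\ with laconic and low-knowledge provers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cL$ be a language with an interactive proof, which may use private coins, two-sided error and any number of rounds. We bound the complexity of $\cL$ when a) the prover sends $b$ bits in total, or b) the proof has statistical knowledge complexity $k$ and constant error. In case a), both $\cL$ and its complement have two-message Arthur--Merlin protocols of time $2^{O(b)}\poly(n)$. This removes a factor $\log b$ from the exponent in the bounds of Goldreich and H{\aa}stad (1998) and of Goldreich, Vadhan and Wigderson (2002). It is optimal up to the constant under the Arthur--Merlin form of the exponential time hypothesis. In case b) we obtain time $(2^kn)^{O(k+1)}$, whereas earlier results require a small error probability. In both cases we express membership through nested functionals of conditional laws, and evaluate them with an antithetic multilevel Monte Carlo (A-MLMC) estimator. Along the way we give a constant-round protocol for conditional sampling along a tree of arbitrary depth.
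\end{abstract}

\section{Introduction}

Interaction can make proofs very short. Graph non-isomorphism, for instance, is proved with a single bit from the prover \cite{GMW}. Goldreich and H{\aa}stad \cite{GH} asked how hard a language can be if its prover is \emph{laconic}, sending only $b$ bits in $m\le b$ rounds. For public-coin proofs they gave a randomised algorithm of time
\begin{equation}\label{eq:old}
2^{O(b+m\log m)}\poly(n),
\end{equation}
and for private coins the same bound with an NP oracle. Goldreich, Vadhan and Wigderson \cite{GVW} showed that, for private coins, the complement of the language has a constant-round proof of complexity \eqref{eq:old}. They avoided the term $m\log m$ for proofs with perfect completeness, and left the general case open. The term persists in later uses of these bounds, such as \cite{CY}. In the worst case \eqref{eq:old} is $2^{O(b\log b)}\poly(n)$. In particular, it does not show that NP-complete languages are unlikely to have proofs with $O(\log n)$ bits from the prover.

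A more liberal measure of what the prover gives away is the \emph{knowledge complexity} $k$ of Goldreich and Petrank \cite{GP}, which is, roughly, the number of bits of help needed to simulate the conversation. The case $k=0$ is statistical zero knowledge, which lies in $\AM\cap\coAM$ \cite{Fo,AH}. Petrank and Tardos \cite{PT}, improving on \cite{GOP}, extended this to $k=O(\log n)$ for proofs with negligible error. The restriction matters, because repeating a proof multiplies its knowledge complexity. To our knowledge, no such bound was known for error $1/3$, even when $k$ is a large constant.

In this work we remove the term $m\log m$, and we treat knowledge complexity with constant error. The term arises because the acceptance probability is an $m$-fold nested non-linear functional of conditional laws, and plain nested sampling uses $\poly(m)$ samples at every layer. We replace it by the estimator that Szpruch and Tse \cite{ST} developed for non-linear functionals of measure.

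\paragraph{Recap of A-MLMC.}
Suppose that a \emph{cloud} of samples of level $j$ yields an approximation $\Phi^{j}$ of a quantity of interest, and that it contains two independent clouds of level $j-1$, which yield $\Phi^{j-1,(1)}$ and $\Phi^{j-1,(2)}$. The antithetic estimator of \cite{ST}, which builds on the multilevel method of Heinrich and Giles \cite{He,Gi}, is
\begin{equation}\label{eq:amlmc}
\sum_{j=0}^{\ell}\frac1{M_j}\sum_{i=1}^{M_j}\Delta_{j,i},\qquad
\Delta_0=\Phi^0,\quad \Delta_j=\Phi^{j}-\tfrac12\big(\Phi^{j-1,(1)}+\Phi^{j-1,(2)}\big),
\end{equation}
where the $\Delta_{j,i}$ are independent copies of $\Delta_j$. The means telescope, so the bias is that of the finest level, although the finest level is sampled only a few times. We apply \eqref{eq:amlmc} recursively, with $M_j=2^{\ell-j}$. Our functionals are only Lipschitz, so we use the splitting and the telescoping but not the second-order estimates of \cite{ST}. Recursive multilevel schemes of this kind are known for Bellman equations \cite{BJKK} and for nested expectations \cite{SW,SWB}. The public-coin case of our first theorem can in fact be read off from \cite{BJKK} with discount factor $1/2$.

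The difficulty lies in private coins. The samples are then drawn from conditional laws that cannot be sampled efficiently, so an untrusted prover has to supply them. Since \eqref{eq:amlmc} has negative weights, it is not enough to stop this prover from cheating in one direction. What we exploit is that the shape of a cloud is fixed in advance.

\medskip
\emph{Notations.}\quad The input is $x$ and $n=|x|$. We write $\AM(T)$ for the class of languages with a two-message public-coin proof whose verifier, Arthur, runs in time $T$; its prover is called Merlin. The class $\coAM(T)$ consists of their complements, and $T$ is omitted when it is polynomial. For a measure $\mu$ we write $\mu(v)=\int v\,d\mu$. Logarithms are natural unless a base is shown, $\log^+=\max(\log,0)$, and $\KL$ is relative entropy.

\section{Main results}

Throughout, $\cL$ has an interactive proof with a polynomial-time verifier. On $x\in\cL$ the honest prover is accepted with probability at least $c$. On $x\notin\cL$ every prover is accepted with probability at most $s$. The parameters $b,k,c,s$ are computable from $x$ in polynomial time, and $b,k\le\poly(n)$.

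\subsection{A-MLMC for laconic provers}

Our first assumption is that
\begin{equation}\tag{Lac}\label{Lac}
\begin{cases}
\text{the prover's messages are non-empty and have total length at most } b,\\
c-s\ge 1/\poly(n).
\end{cases}
\end{equation}
The following example shows where plain nested sampling, as in \cite{GH,KMN}, loses.

\begin{example}
The prover sends $b$ bits, one at a time. After each bit the verifier aborts with probability $1/b$, and it accepts if it never aborts. The acceptance probability is at most $1/e$. Estimate it by trying both bits in every round, averaging over $M$ sampled replies, and keeping the larger average. Let $p_h$ be the probability that the estimate is below $1$ at a live history with $h$ bits to go. Then $p_0=0$ and $p_h\le(M/b+Mp_{h-1})^2$. If $4M^2\le b$, induction gives $p_b\le1/b$, so the estimate is almost always $1$. This scheme therefore needs $b^{\Omega(b)}$ samples.
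\end{example}

\subsubsection{Complexity analysis for laconic provers}

Theorem \ref{thm:mlmc} shows that $2^{O(b)}\poly(n)$ samples suffice for A-MLMC. Theorem \ref{thm:tree} shows that Merlin can be made to supply them faithfully, in a constant number of rounds and with polynomial overhead. Together they give our first result.

\begin{theorem}[Theorem \ref{thm:lac}, laconic provers]\label{thm:A}
Assume \eqref{Lac}. Then
\[
\cL\in\AM\big(2^{O(b)}\poly(n)\big)\cap\coAM\big(2^{O(b)}\poly(n)\big).
\]
If the proof is public-coin, then $\cL\in\mathrm{BPTIME}(2^{O(b)}\poly(n))$. The constants in the exponents are absolute.
\end{theorem}

\subsection{A-MLMC for provers of bounded knowledge complexity}

Let $R$ be the law of the honest verifier's view, that is, its coins and the transcript, when it talks to the honest prover. Our second assumption is that $c>s$ are constants, and that there is a probabilistic polynomial-time simulator whose output law $D^0$ satisfies
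\begin{equation}\tag{KC}\label{KC}
\sum_\omega\big(R(\omega)-2^kD^0(\omega)\big)_+\le\nu(n)\qquad\text{for all }x\in\cL,
\end{equation}
where $\nu$ is negligible. This follows from statistical knowledge complexity $k$ in the fraction sense of \cite{GP}, or $k-1$ in the oracle sense (see Appendix \ref{app}). The prover may now send polynomially many bits in polynomially many rounds.

\subsubsection{Complexity analysis for bounded knowledge complexity}

Here the nesting does not follow the rounds. It follows $O(k+1)$ steps of an iteration that turns the simulator into a good prover.

\begin{theorem}[Theorem \ref{thm:kc}, knowledge complexity with constant error]\label{thm:B}
Assume \eqref{KC}. Then $\cL\in\AM(T)\cap\coAM(T)$ with $T=(2^kn)^{O(k+1)}$.
\end{theorem}

Table \ref{tab} compares these bounds with earlier ones.

\begin{table}[ht]
\centering\small
\caption{Upper bounds on the complexity of $\cL$, with factors $\poly(n)$ omitted}\label{tab}
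\begin{tabular}{|l|l|l|}
\hline
Proof system & Earlier bound & This paper\\
\hline
$b$ bits, public coins & $\mathrm{BPTIME}$, $2^{O(b\log b)}$ \cite{GH} & $\mathrm{BPTIME}$, $2^{O(b)}$\\
$b$ bits, private coins & $\coAM$, $2^{O(b\log b)}$ \cite{GVW} & $\AM\cap\coAM$, $2^{O(b)}$\\
knowledge $O(\log n)$, negligible error & $\AM\cap\coAM$ \cite{PT} & not improved\\
knowledge $k$, error $1/3$ & none known to us & $\AM\cap\coAM$, $(2^kn)^{O(k+1)}$\\
\hline
\end{tabular}
\end{table}

\begin{corollary}
\begin{enumerate}
\item[(i)] If \eqref{Lac} holds with $b=O(\log n)$, or \eqref{KC} holds with $k=O(1)$, then $\cL\in\AM\cap\coAM$. If such an $\cL$ is NP-complete, then the polynomial hierarchy collapses.
\item[(ii)] Suppose that 3SAT on $d$ variables is not in $\coAM(2^{o(d)}\poly(n))$. Then no interactive proof for 3SAT satisfies \eqref{Lac} with $b=o(d)$, or \eqref{KC} with $k=o(\sqrt d)$.
\end{enumerate}
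\end{corollary}

\begin{proof}
Substitute into Theorems \ref{thm:A} and \ref{thm:B}. The collapse follows from \cite{BHZ}. In (ii) we may take $n\le\poly(d)$ by deleting repeated clauses.
\end{proof}

A satisfying assignment has $d$ bits. Under the hypothesis of (ii), interaction therefore shortens proofs of satisfiability by at most a constant factor, and $2^{O(b)}$ cannot be replaced by $2^{o(b)}$ in Theorem \ref{thm:A}. We make no claim of optimality for Theorem \ref{thm:B}. For $k=\Theta(\log n)$ it gives quasi-polynomial time, and we do not know whether polynomial time is possible.

\subsection{Outline of the paper}

Section \ref{sec:mlmc} analyses the estimator for a general nested functional. Section \ref{sec:tree} constructs the Arthur--Merlin protocol. Sections \ref{sec:lac} and \ref{sec:kc} combine the two to prove Theorems \ref{thm:A} and \ref{thm:B}. Normal forms and standard facts are collected in Appendix \ref{app}.

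\section{A-MLMC for nested functionals}\label{sec:mlmc}

\begin{definition}[Nested system]
A nested system of depth $J$, width $K$ and constant $\Lambda\ge1$ consists of finite sets $\cY_0,\dots,\cY_J$, a function $v:\cY_0\to[0,\Lambda]$, and the following data for each $h\ge1$ and $y\in\cY_h$:
\begin{itemize}
\item probability measures $\mu_{y,1},\dots,\mu_{y,K}$ on $\cY_{h-1}$;
\item a function $\Phi_y:\bR^K\to[0,\Lambda]$ that is $\Lambda$-Lipschitz in the Euclidean norm.
\end{itemize}
We extend $v$ to $\cY_1,\dots,\cY_J$ by $v(y)=\Phi_y(\mu_{y,1}(v),\dots,\mu_{y,K}(v))$.
\end{definition}

Let $\mu$ be a probability measure on $\cY_h$. A \emph{cloud of level $\ell$ for $\mu$} is defined recursively. It consists of the following independent parts:
\begin{itemize}
\item if $\ell\ge1$, two clouds of level $\ell-1$ for $\mu$, called its \emph{halves};
\item one sample $y\sim\mu$ and, if $h\ge1$, clouds of level $\ell$ for $\mu_{y,1},\dots,\mu_{y,K}$, which are independent given $y$.
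\end{itemize}
Each cloud carries an estimate of $\mu(v)$, namely
\begin{equation}\label{eq:rec}
\cA_0=\Delta_0,\qquad \cA_\ell=\tfrac12\big(\cA^{(1)}_{\ell-1}+\cA^{(2)}_{\ell-1}\big)+\Delta_\ell\quad(\ell\ge1),
\end{equation}
where $\cA^{(1)}_{\ell-1},\cA^{(2)}_{\ell-1}$ are the estimates of the halves. If $h=0$, we put $\Delta_0=v(y)$ and $\Delta_\ell=0$ for $\ell\ge1$. If $h\ge1$, let $\mathbf a_\ell\in\bR^K$ collect the estimates of the $K$ clouds below $y$, and let $\mathbf a^{(1)}_{\ell-1},\mathbf a^{(2)}_{\ell-1}$ collect those of their first and second halves. Then we put
\[
\Delta_0=\Phi_y(\mathbf a_0),\qquad
\Delta_\ell=\Phi_y(\mathbf a_\ell)-\tfrac12\big(\Phi_y(\mathbf a^{(1)}_{\ell-1})+\Phi_y(\mathbf a^{(2)}_{\ell-1})\big).
\]
Unrolling \eqref{eq:rec} gives \eqref{eq:amlmc} with $M_j=2^{\ell-j}$.

Each sample in a cloud is drawn either from $\mu$ or from $\mu_{y,i}$ for an earlier sample $y$, its \emph{parent}. The parent relation and the indices $i$ depend only on $(h,\ell,K)$. We call them the \emph{shape} of the cloud.

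\begin{lemma}\label{lem:mse}
Put $E_h=\Lambda^2(21K\Lambda^2)^h$. For every $\mu$ on $\cY_h$, a cloud of level $\ell$ has at most $4(4K)^h4^\ell$ samples, and
\[
\bE\big|\cA_\ell-\mu(v)\big|^2\le E_h\,(2/3)^\ell .
\]
\end{lemma}

\begin{proof}
The number of samples satisfies $N(h,\ell)=1+2N(h,\ell-1)+KN(h-1,\ell)$, where terms with a negative argument vanish. With $X=4(4K)^h4^\ell\ge4$, induction gives $N(h,\ell)\le1+X/2+X/4\le X$.

We prove the error bound by induction on $h$. For $h=0$, the estimate is the mean of $2^\ell$ independent values of $v$, so its mean-square error is at most $\Lambda^22^{-\ell}$. Let $h\ge1$ and put $\varrho=K\Lambda^2E_{h-1}$. Conditioning on $y$ and using the Lipschitz bound,
\begin{equation}\label{eq:lip}
\bE\big|\Phi_y(\mathbf a_j)-v(y)\big|^2\le\varrho\,(2/3)^j\qquad(j\ge0).
\end{equation}
Given $y$, each $\mathbf a^{(i)}_{j-1}$ has the law of $\mathbf a_{j-1}$. Hence the means of the $\Delta_j$ telescope, and $\bE\cA_\ell=\bE\Phi_y(\mathbf a_\ell)$. By \eqref{eq:lip}, the squared bias is at most $\varrho(2/3)^\ell$.

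For $j\ge1$, adding and subtracting $v(y)$ gives
\[
\bE\Delta_j^2\le2\varrho(2/3)^j+2\varrho(2/3)^{j-1}=5\varrho(2/3)^j.
\]
Also $\bE\Delta_0^2\le\Lambda^2\le\varrho$. The terms of \eqref{eq:amlmc} are independent, so
\[
\operatorname{Var}\cA_\ell\le\sum_{j=0}^\ell2^{j-\ell}\,5\varrho(2/3)^j
\le5\varrho(2/3)^\ell\sum_{i\ge0}(3/4)^i=20\varrho(2/3)^\ell .
\]
Since $21\varrho=E_h$, the induction is complete.
\end{proof}

\begin{theorem}[Complexity of nested A-MLMC]\label{thm:mlmc}
For every $\eps\in(0,1)$ there is a level $\ell$, depending only on $J,K,\Lambda,\eps$, such that for every $\mu$ on $\cY_J$ a cloud of level $\ell$ has $N\le(2K\Lambda)^{O(J+1)}\eps^{-8}$ samples and $\bE|\cA_\ell-\mu(v)|^2\le\eps^2$.
\end{theorem}

\begin{proof}
Take the least $\ell$ with $E_J(2/3)^\ell\le\eps^2$. Since $(3/2)^4>4$, we have $4^\ell\le4(E_J/\eps^2)^4$. Now apply Lemma \ref{lem:mse}.
\end{proof}

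Rounding causes no difficulty. There is one application of \eqref{eq:rec} per sample, and each multiplies earlier errors by at most $3\sqrt K\Lambda$. So $O(N\log(2K\Lambda/\eps))$ bits of precision give $\cA_\ell$ to within $\eps$. In both applications $\Phi_y$ can be evaluated in time polynomial in $n$ and the precision.

\section{Depth-independent Arthur--Merlin protocol for sampling trees}\label{sec:tree}

\begin{definition}[Sampling tree]
A sampling tree is a finite tree with root $o$ in which each node $u\ne o$ carries a Boolean circuit $A_u$ with input $r\in\{0,1\}^\rho$. Let $u^-$ be the parent of $u$. Write $w\preceq u$ if $w\neq o$ lies on the path from $o$ to $u$, and put $\Gamma_u(r)=(A_w(r))_{w\preceq u}$.

The \emph{random labelling} $(\alpha_u)$ is generated from the root downwards. Write $\gamma_u=(\alpha_w)_{w\preceq u}$ for the \emph{history} at $u$. To label $u$, draw a fresh $r$ uniformly from $\{r:\Gamma_{u^-}(r)=\gamma_{u^-}\}$ and set $\alpha_u=A_u(r)$.
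\end{definition}

The next proof uses hashing as in Goldwasser and Sipser \cite{GS}, and flattening by repetition as in \cite{Ok}. Related sampling protocols appear in \cite{GVW,HMX}. The feature we need is that all hash functions are sent at once, whatever the depth of the tree.

\begin{theorem}[Verification of sampling trees]\label{thm:tree}
Given a sampling tree and a Boolean circuit $F$ that reads its labels, consider the problem of distinguishing $\bP(F=1)\ge2/3$ from $\bP(F=1)\le1/3$. This promise problem is in $\AM\cap\coAM$.
\end{theorem}

\begin{proof}
Replacing $F$ by $1-F$ exchanges the two cases, so it suffices to give an $\AM$ protocol. Attach below each leaf a new leaf with circuit $A_u(r)=r$. This does not change the law of the old labels. Let $N\ge2$ be the number of non-root nodes, assume $\rho\ge1$, and set
\[
q=200N^3\rho,\qquad M=q^2,\qquad \tau=N\rho q .
\]

We work with $M$ independent copies of the labelling. Together they form the random labelling of the same tree with coins $\mathbf r\in\{0,1\}^{M\rho}$, where every circuit acts blockwise. From now on $\alpha$, $\gamma_u$ and $\Gamma_u$ refer to this product, and $\Pi$ is the law of $\alpha$.

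Call a labelling \emph{consistent} if, for each leaf $u$, its label $\mathbf r$ satisfies $\Gamma_u(\mathbf r)=\gamma_u$. This can be checked in polynomial time. For a consistent labelling put
\[
I_u=-\log_2\bP_{\mathbf r}\big(\Gamma_u(\mathbf r)=\gamma_u\big),\qquad I_o=0 .
\]
At a leaf, $I_u=M\rho$. The conditional probability of $\alpha_u$ given $\gamma_{u^-}$ is $2^{-(I_u-I_{u^-})}$. Hence, if $u$ has $\deg u$ children,
\begin{equation}\label{eq:bethe}
-\log_2\Pi(\alpha)=\sum_{u\ne o}(I_u-I_{u^-})=\sum_{u\ne o}(1-\deg u)\,I_u .
\end{equation}

\emph{The protocol.}
\begin{enumerate}
\item Merlin sends integers $z_u\in[0,M\rho]$, with $z_o=0$ and $z_u=M\rho$ at every leaf. Put $\lambda_u=\max(0,\,z_u-z_{u^-}-4\tau)$.
\item Arthur sends, independently for each $u\ne o$, a random affine map $h_u$ over $\mathbb F_2$ from histories at $u$ to $\{0,1\}^{\lambda_u}$.
\item Merlin sends a labelling $\alpha$. Arthur accepts if it is consistent, if $h_u(\gamma_u)=0$ for all $u\neq o$, and if $F=1$ on more than half of the $M$ copies.
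\end{enumerate}

\emph{Completeness.} Suppose that $\bP(F=1)\ge2/3$. Merlin sends $z_u=\lfloor\bE I_u\rfloor$. Under $\Pi$, each $I_u$ is a sum of $M$ independent variables in $[0,\rho]$. Let $\cG$ be the set of consistent labellings that pass the majority test and satisfy $|I_u-\bE I_u|\le\tau$ for all $u$. By Hoeffding's inequality,
\[
\Pi(\cG)\ge1-2Ne^{-2N^2}-e^{-M/18}\ge0.9 .
\]
For $\alpha\in\cG$ and $\lambda_u>0$ we have
\begin{equation}\label{eq:slack}
\lambda_u\le(I_u-I_{u^-})+2\tau+1-4\tau\le(I_u-I_{u^-})-\tau .
\end{equation}
Define
\[
Z=\sum_{\alpha\in\cG}\Pi(\alpha)\prod_{u\neq o}2^{\lambda_u}\mathbf 1\{h_u(\gamma_u)=0\}.
\]
Merlin can win whenever $Z>0$. Averaging over the hash functions gives $\bE Z=\Pi(\cG)$. By pairwise independence,
\[
\bE Z^2=\sum_{\alpha,\alpha'\in\cG}\Pi(\alpha)\Pi(\alpha')\prod_{u\neq o}\big(1+(2^{\lambda_u}-1)\mathbf 1\{\gamma_u=\gamma'_u\}\big).
\]
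Expand the product as a sum over sets $S\subseteq\{u:\lambda_u>0\}$, and fix $\alpha\in\cG$. The $\Pi$-probability that $\gamma'_u=\gamma_u$ for all $u\in S$ is the product of $2^{-(I_u-I_{u^-})}$ over $S$ and its non-root ancestors. Every factor is at most $1$, so this is at most the product over $S$ alone. By \eqref{eq:slack},
\[
\bE Z^2\le\Pi(\cG)\sum_S2^{-\tau|S|}\le\Pi(\cG)(1+2^{-\tau})^N\le1.1\,\Pi(\cG).
\]
Therefore $\bP(Z>0)\ge(\bE Z)^2/\bE Z^2\ge2/3$.

\emph{Soundness.} Suppose that $\bP(F=1)\le1/3$, and fix any first message $(z_u)$. Call a history at $u$ \emph{heavy} if $I_u<z_u-5N\tau$. Probabilities sum to one, so there are at most $2^{z_u-5N\tau}$ heavy histories at $u$. A given history passes all the hash tests at the nodes $w\preceq u$ with probability
\[
2^{-\sum_{w\preceq u}\lambda_w}\le2^{-z_u+4N\tau}.
\]
Thus, except with probability $N2^{-N\tau}$, no labelling that contains a heavy history is accepted.

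Now let $\alpha$ be consistent, with no heavy history. In \eqref{eq:bethe} the leaves have $I_u=z_u$. The other nodes have $1-\deg u\le0$ and $I_u\ge z_u-5N\tau$. Since the degrees sum to at most $N$,
\[
-\log_2\Pi(\alpha)\le\sum_{u\ne o}(1-\deg u)z_u+5N^2\tau
=\sum_{u\ne o}(z_u-z_{u^-})+5N^2\tau\le\sum_{u\ne o}\lambda_u+9N^2\tau .
\]
So $\alpha$ passes all hash tests with probability $2^{-\sum\lambda_u}\le2^{9N^2\tau}\Pi(\alpha)$. The labellings that pass the majority test have total $\Pi$-mass at most $e^{-M/18}$. By a union bound, Arthur accepts with probability at most
\[
N2^{-N\tau}+2^{9N^2\tau}e^{-M/18}.
\]
This is less than $1/3$, because $M=200N^2\tau$.

The protocol has three messages and runs in polynomial time. It can be reduced to two messages by \cite{BM}.
\end{proof}

Merlin's numbers $z_u$ are never compared with the true entropies. Overstating one of them makes the tests along its path too hard, while understating one at a branching node increases the total number of hash bits.

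\section{Antithetic MLMC with bounded communication}\label{sec:lac}

\begin{theorem}\label{thm:lac}
Assume \eqref{Lac} and let $T=2^{O(b)}\poly(n)$. Then $\cL\in\AM(T)\cap\coAM(T)$. If the proof is public-coin, then $\cL\in\mathrm{BPTIME}(T)$.
\end{theorem}

\begin{proof}
At the cost of doubling $b$, the conversation has the form
\[
\alpha_0,\ \beta_1,\ \alpha_1,\ \dots,\ \beta_b,\ \alpha_b
\]
(see Appendix \ref{app}). Here each $\beta_t$ is one bit from the prover, $\alpha_t=\alpha_t(r,\beta_1,\dots,\beta_t)$ is computed from the verifier's coins $r$, and $\alpha_b\in\{0,1\}$ is the verifier's decision.

Let $\cY_h$ be the set of sequences $y=(\alpha_0,\beta_1,\dots,\beta_{t},\alpha_{t})$, with $t=b-h$, that are produced by at least one $r$. Whatever the prover's strategy, given $y$ the coins are uniform on the set of all $r$ that produce $y$. For $h\ge1$ and $\beta\in\{0,1\}$, let $\mu_{y,\beta}$ be the law of $(y,\beta,\alpha_{t+1})$ for such an $r$. Let $\Phi_y(a_0,a_1)$ be $\max(a_0,a_1)$ clipped to $[0,1]$, and let $v=\alpha_b$ on $\cY_0$. This is a nested system with $J=b$, $K=2$ and $\Lambda=1$.

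By backward induction, $v(y)$ is the largest conditional acceptance probability that a prover can achieve from $y$. So if $\mu$ is the law of $\alpha_0$, then $\mu(v)\ge c$ for $x\in\cL$ and $\mu(v)\le s$ for $x\notin\cL$.

Apply Theorem \ref{thm:mlmc} with $\eps=(c-s)/8$. The cloud has $2^{O(b)}\poly(n)$ samples. Let $F=1$ if the estimate, computed to within $\eps$, exceeds $(c+s)/2$. By Chebyshev's inequality, $F$ decides membership correctly with probability at least $3/4$. With public coins every $\mu_{y,\beta}$ can be sampled in polynomial time, which proves the last assertion.

In general, make each sample a node of a tree, below its parent. The samples drawn from $\mu$ are the children of the root. The indices on the path to a node $u$ at depth $t+1$ spell a string $\beta_1\dots\beta_t$, which depends only on the shape of the cloud. Put $A_u(r)=\alpha_t(r,\beta_1,\dots,\beta_t)$. The random labelling of this sampling tree has exactly the law of the cloud. The tree and $F$ are constructed from $x$ in time $2^{O(b)}\poly(n)$, so Theorem \ref{thm:tree} completes the proof.
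\end{proof}

\section{Antithetic MLMC with bounded knowledge complexity}\label{sec:kc}

Assume \eqref{KC}. We write a view as a string $\omega\in\{0,1\}^H$, with $H\le\poly(n)$. A fixed set $\mathsf P$ of positions holds the prover's bits. The remaining positions $\mathsf V$ hold the verifier's messages and, at the very end, its $\rho$ coins. Let $\chi(\omega)=1$ if the verifier's messages agree with these coins and with the prover's bits, and let $\chi(\omega)=0$ otherwise. Let $f(\omega)\in\{0,1\}$ be the verifier's decision. A prover that sends each bit with probability $\pi(\omega_t\mid\omega_{<t})$ generates the law
\begin{equation}\label{eq:law}
\chi(\omega)\,2^{-\rho}\prod_{t\in\mathsf P}\pi(\omega_t\mid\omega_{<t}).
\end{equation}

We first smooth the simulator. Let $\theta$ be the power of two in $(\frac1{4H},\frac1{2H}]$. Let $D$ be the law obtained by flipping each output bit of the simulator independently with probability $\theta$. It can be sampled in polynomial time, and $D\ge(1-\theta)^HD^0\ge D^0/2$. With $\kappa=2^{k+1}$ and $B=H\log(1/\theta)$, we obtain
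\begin{equation}\label{eq:smooth}
\theta\le D(\omega_t\mid\omega_{<t})\le1-\theta,\qquad D(\omega)\ge e^{-B},
\end{equation}
and, for $x\in\cL$,
\begin{equation}\label{eq:dom}
\sum_\omega\big(R(\omega)-\kappa D(\omega)\big)_+\le\nu(n).
\end{equation}
Set
\[
\delta=\frac{(c-s)^2}{32},\qquad J=\Big\lceil\frac{k+2}{\delta}\Big\rceil,\qquad
\phi=1+\frac{c-s}2\,(f-s)\in\big[\tfrac12,\tfrac32\big].
\]
We may assume that $\nu(n)(B+1)\le\delta$, since this fails for only finitely many inputs.

We define weights $w_j:\{0,1\}^H\to[\delta,\kappa]$, starting from $w_0=1$. Given $w_j$, let $Q_j$ be the probability measure proportional to $w_jD$. Let $P_j$ be the law \eqref{eq:law} for the prover $\pi(\omega_t\mid\omega_{<t})=Q_j(\omega_t\mid\omega_{<t})$. Put
\begin{equation}\label{eq:iter}
g_j=\frac{\phi\,P_j}{D},\qquad w_{j+1}=\max\big(\delta,\min(g_j,\kappa)\big),\qquad G_j=\bE_D\,\psi(g_j),
\end{equation}
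where $\psi(g)=\min(g,\kappa)+\kappa\log^+(g/\kappa)$.

The prover behind $P_0$ is the simulation-based prover of \cite{Fo,AH}. Reweighting by a reward and taking conditional laws again is an iteration of Blahut--Arimoto type \cite{Ar,Bl}, also familiar from reinforcement learning \cite{DH}. The clipping keeps it within reach of sampling from $D$.

\begin{proposition}\label{prop:gap}
If $x\notin\cL$, then $G_j\le1$ for all $j$. If $x\in\cL$, then $G_j\ge1+5\delta$ for some $j<J$.
\end{proposition}

\begin{proof}
Since $\psi(g)\le g$, we have $G_j\le\bE_{P_j}\phi$. For $x\notin\cL$ this is at most $1$, by soundness.

Let $x\in\cL$. The inequality $\log(1+a)\ge a-a^2$ for $|a|\le\frac12$ gives
\begin{equation}\label{eq:gain}
\bE_R\log\phi\ge\tfrac12(c-s)^2-\tfrac14(c-s)^2=8\delta .
\end{equation}
Put $\Psi_j=\KL(R\,\|\,P_j)\ge0$. Both $R$ and $P_j$ have the form \eqref{eq:law}, so
\begin{equation}\label{eq:chain}
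\Psi_j=\sum_{t\in\mathsf P}\bE_R\log\frac{R(\omega_t\mid\omega_{<t})}{Q_j(\omega_t\mid\omega_{<t})}\le\KL(R\,\|\,Q_j).
\end{equation}
The inequality holds because the terms with $t\in\mathsf V$ in the chain rule are non-negative.

At points where $R>\kappa D$, \eqref{eq:smooth} gives $R\log\frac R{\kappa D}\le(R-\kappa D)(B+1)$. As $Q_0=D$, it follows from \eqref{eq:dom} and \eqref{eq:chain} that
\begin{equation}\label{eq:start}
\Psi_0\le\log\kappa+\nu(n)(B+1)\le k+2 .
\end{equation}

Next, \eqref{eq:chain} gives
\[
\Psi_{j+1}\le\bE_R\log\frac{R}{w_{j+1}D}+\log\bE_Dw_{j+1}.
\]
On the support of $R$ we have $g_j>0$ and $\log w_{j+1}\ge\log g_j-\log^+(g_j/\kappa)$. Moreover, $\log\bE_Dw_{j+1}\le\bE_D\min(g_j,\kappa)+\delta-1$. Therefore
\[
\Psi_{j+1}\le\Psi_j-\bE_R\log\phi+\bE_R\log^+(g_j/\kappa)+\bE_D\min(g_j,\kappa)+\delta-1 .
\]
Since $g_j\le2e^B\le\kappa e^B$, \eqref{eq:dom} yields
\[
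\bE_R\log^+(g_j/\kappa)\le\kappa\,\bE_D\log^+(g_j/\kappa)+\nu(n)B .
\]
Combining these bounds with \eqref{eq:gain}, we obtain $\Psi_{j+1}\le\Psi_j+G_j-1-6\delta$. Summing over $j<J$, and using \eqref{eq:start} and $\Psi_J\ge0$, gives
\[
\frac1J\sum_{j<J}G_j\ge1+6\delta-\frac{k+2}J\ge1+5\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nested}
For each $j<J$, $G_j$ equals $\mu(v)$ for a nested system of depth $j+1$, width $2H+1$ and constant $\Lambda\le2^k\poly(n)$. Its clouds are realised by a sampling tree with at most $H$ nodes per sample.
\end{lemma}

\begin{proof}
For $0\le t\le H$, let $D_{\omega,t}$ be $D$ conditioned on agreeing with $\omega$ in the first $t$ bits. Put
\[
m_{i,t}=\bE_{\omega'\sim D_{\omega,t}}\,w_i(\omega')\in[\delta,\kappa],\qquad
p_t=\bE_{\omega'\sim D_{\omega,t-1}}\,\omega'_t\in[\theta,1-\theta]\quad(t\ge1).
\]
Let $d_t=p_t$ if $\omega_t=1$, and $d_t=1-p_t$ otherwise. Then $D(\omega)=\prod_td_t$ and $Q_i(\omega_t\mid\omega_{<t})=d_t\,m_{i,t}/m_{i,t-1}$. Hence $g_i(\omega)=\chi(\omega)e^{\xi}$, where
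\begin{equation}\label{eq:xi}
\xi=\log\big(2^{-\rho}\phi(\omega)\big)+\sum_{t\in\mathsf P}(\log m_{i,t}-\log m_{i,t-1})-\sum_{t\in\mathsf V}\log d_t .
\end{equation}
Regard $\xi$ as a function on $\bR^{2H+1}$ by first clipping each $m_{i,t}$ to $[\delta,\kappa]$ and each $p_t$ to $[\theta,1-\theta]$. It is then Lipschitz in each argument with constant $\max(1/\delta,1/\theta)$, and $\xi\le1+H\log(\kappa/\delta)+B$. The maps $\xi\mapsto\max(\delta,\min(e^\xi,\kappa))$ and $\xi\mapsto\psi(e^\xi)$ are $\kappa$-Lipschitz and at most $\kappa(1+\xi_+)$. So $w_{i+1}(\omega)$ and $\psi(g_i(\omega))$ are functions of these $2H+1$ conditional expectations, with size and Lipschitz constant at most $2^k\poly(n)$. When $\chi(\omega)=0$ these functions are constant.

Take $\cY_h=\{0,1\}^H\times\{*,1,\dots,H\}$ for every $h$. The $2H+1$ measures attached to a state with first coordinate $\omega$ are the laws of
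\[
(\omega',*)\ \text{ with }\omega'\sim D_{\omega,t}\ \ (0\le t\le H),\qquad
(\omega',t)\ \text{ with }\omega'\sim D_{\omega,t-1}\ \ (1\le t\le H).
\]
A state $(\omega,t)$ has value $\omega_t$; above height $0$ its function $\Phi$ is this constant. A state $(\omega,*)$ has value $1$ at height $0$. Above that we use the functions just described, so that its value is $w_h(\omega)$ at heights $h\le j$ and $\psi(g_j(\omega))$ at height $j+1$. If $\mu$ is the law of $(\omega,*)$ with $\omega\sim D$, then $\mu(v)=G_j$.

Finally, represent each sampled string by a path of length $H$ from the root. A sample from $\mu$ is a new path. A sample from $D_{\omega,t}$ shares the first $t$ nodes of the path of $\omega$ and continues with $H-t$ new nodes. The value of $t$ depends only on the shape of the cloud. Give every node at depth $t$ the circuit that computes the $t$th output bit of the sampler for $D$. The labels on each new branch then have the required conditional law, given everything drawn before.
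\end{proof}

\begin{theorem}\label{thm:kc}
Assume \eqref{KC}. Then $\cL\in\AM(T)\cap\coAM(T)$ with $T=(2^kn)^{O(k+1)}$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{lem:nested} and Theorem \ref{thm:mlmc} to each $j<J$, with $\eps^2=\delta^2/(3J)$, and join the $J$ sampling trees at their roots. Since $J=O(k+1)$, the resulting tree has $(2^kn)^{O(k+1)}$ nodes. By Chebyshev's inequality, with probability at least $2/3$ all $J$ estimates are within $\delta$ of the corresponding $G_j$.

Let $F=1$ if some estimate, computed to within $\delta$, exceeds $1+5\delta/2$. By Proposition \ref{prop:gap}, $F$ decides membership in $\cL$ correctly with probability at least $2/3$. Theorem \ref{thm:tree} now gives the result.
\end{proof}

\appendix
\section{Appendix: A review of interactive proofs}\label{app}

\textbf{Normal forms.} Under \eqref{Lac}, let the verifier reject once the prover exceeds $b$ bits. Follow each bit of the prover by a flag saying whether the message has ended. Insert dummy verifier messages between consecutive bits, append rounds that the verifier ignores, pad its messages to a fixed length, and let it announce its decision at the end. This gives exactly $2b$ one-bit rounds and preserves completeness and soundness. If the original proof is public-coin, the next message can still be sampled efficiently given the history.

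Under \eqref{KC}, pad all messages and the number of rounds to fixed polynomials, and let the verifier reject malformed messages. Let the simulator output a fixed string whenever its output is not a well-formed view. The same efficient map is applied to $R$ and $D^0$, so \eqref{KC} is preserved.

\medskip\noindent
\textbf{Knowledge complexity.} In the fraction sense of \cite{GP}, for each $x\in\cL$ there is a set of simulator coins, of density at least $2^{-k}$, on which the output law $R'$ is within negligible statistical distance of $R$. Then $R'\le2^kD^0$, which gives \eqref{KC}. In the oracle sense, the simulator receives at most $k$ bits from an oracle, produces an output with probability at least $1/2$, and its conditional output law $R'$ is again close to $R$. Guessing the oracle's bits gives $R'\le2^{k+1}D^0$.

\medskip\noindent
\textbf{Facts used.} A uniformly random affine map over $\mathbb F_2$ takes uniform and pairwise independent values. A public-coin protocol with a constant number of messages and error $1/3$ can be replaced by a two-message protocol with polynomial overhead \cite{BM}; the transformation works input by input, so it applies to promise problems. If $\mathrm{coNP}\subseteq\AM$, then the polynomial hierarchy collapses \cite{BHZ}.

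\end{document}
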